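\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cas}{\operatorname{cas}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}

\begin{document}

\title[Low-lying zeros to a single modulus]{Low-lying zeros of Dirichlet $L$-functions\\ to a single modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M06, 11M26, 11M50, 11N13}
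\keywords{Dirichlet $L$-functions, low-lying zeros, one-level density, dispersion method, root numbers}

\begin{abstract}
The one-level density of the Dirichlet $L$-functions modulo $q$ is known for Fourier support in $[-2,2]$, and larger support has been reached only after summing over $q$. We prove unconditionally that, for any $\sigma<84/41$, the unitary prediction holds with support $[-\sigma,\sigma]$ for individual moduli forming a set of positive density, namely for almost all sufficiently smooth odd squarefree $q$. For every large conductor $q$, primes included, we show under the generalized Riemann hypothesis that a positive proportion of the $L$-functions have a zero of height less than $0.2496$ times the mean spacing. The previous constant $1/4$, due to Hughes and Rudnick, is the best that the one-level density with support $[-2,2]$ can give.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

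This paper concerns the zeros near $s=\frac12$ of the Dirichlet $L$-functions of one conductor. Let $q\not\equiv2\pmod 4$ be large, let $\varphi^*(q)$ be the number of primitive characters $\chi$ modulo $q$, and write $\E$ for the average over them. We rescale a non-trivial zero $\rho$ of $L(s,\chi)$ to
\[
x_\rho=\frac{\log q}{2\pi}\cdot\frac{\rho-1/2}{i},
\]
so that the mean spacing becomes $1$. Following Zhao \cite{Zhao1}, we write $|\gamma_\chi|$ for the least value of $|\mathrm{Im}\,\rho|$. Put $e(x)=e^{2\pi ix}$ and $\wh f(u)=\int f(x)e(-ux)\md x$. A \emph{test function} is an $f$ with $\wh f\in C_c^\infty(\mathbb R)$; such an $f$ is entire. The Katz--Sarnak density conjecture for this family states that
\begin{equation}\label{KS}
D(q;f):=\E\sum_\rho f(x_\rho)\longrightarrow\int_{-\infty}^\infty f(x)\md x\qquad(q\to\infty)
\end{equation}
for every test function $f$.

\subsection{The family of a single modulus}
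Hughes and Rudnick \cite{HR} proved \eqref{KS} for prime $q$ when $\wh f$ is supported in $[-2,2]$. Under the generalized Riemann hypothesis (GRH), this range of support yields
\begin{equation}\label{old}
\E\,\operatorname*{ord}_{s=1/2}L(s,\chi)\le\frac12+o(1),\qquad
\min_\chi\frac{|\gamma_\chi|\log q}{2\pi}\le\frac14+o(1).
\end{equation}
The first bound is Murty's \cite{Mur} and the second is from \cite{HR}. Zhao \cite{Zhao1} obtained both for the non-principal characters to any modulus, with a negative secondary term of order $\log\log q/\log q$. In \cite{Zhao2} he showed that, for each $\beta>1/4$, a positive proportion of the characters have a zero with $|x_\rho|<\beta$. The underlying extremal problems are studied in \cite{CCM}.

The constants in \eqref{old} cannot be lowered by a better choice of $f$. By Poisson summation, the measure placing mass $\frac12$ at each point of a translate of $\frac12\mathbb Z$ satisfies \eqref{KS} whenever $\wh f$ is supported in $[-2,2]$. The translates $\frac12\mathbb Z$ and $\frac14+\frac12\mathbb Z$ give equality in \eqref{old}. To enlarge the support one has to count primes $p\equiv1\pmod q$ of size $q^{2+\delta}$ more accurately than GRH allows. Fiorilli and Miller \cite{FM} formulated a ``de-averaging hypothesis'' for this purpose.

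\subsection{Averaging over the modulus}
Drappeau, Pratt and Radziwi\l\l\ \cite{DPR} proved the analogue of \eqref{KS} for support in $(-2-\frac{50}{1093},2+\frac{50}{1093})$ after summing over all $q\asymp Q$ with a smooth weight. Their proof uses cancellation between different moduli, so it does not give \eqref{KS} along any sequence of individual $q$. They point out that the average should be unnecessary, and that the de-averaging hypothesis remains open.

\subsection{Statement of results}
Let $\mc S(Q,\eta)$ be the set of odd squarefree $q\in(Q,2Q]$ with no prime factor exceeding $Q^\eta$. For fixed $\eta>0$ and large $Q$ it has $\gg_\eta Q$ elements. Our first result, which is unconditional, passes the range $[-2,2]$ for individual moduli.

\begin{theorem}\label{thm:density}
Let $2<\sigma<84/41$. There exist $\eta,\delta>0$, and for each large $Q$ a set $\mc E(Q)$ of $O(Q^{1-\delta})$ integers, with the following property. If $q\in\mc S(Q,\eta)\setminus\mc E(Q)$ and $f$ is a test function with $\wh f$ supported in $[-\sigma,\sigma]$, then
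\[
D(q;f)=\int_{-\infty}^\infty f(x)\md x+O_{f,\sigma}\Big(\frac1{\log q}\Big).
\]
\end{theorem}

Here $84/41=2.0487\ldots$, while $2+\frac{50}{1093}=2.0457\ldots$. Theorem~\ref{thm:density} follows from an estimate for $\psi(x,\chi)=\sum_{n\le x}\Lambda(n)\chi(n)$. A star on a sum restricts it to primitive characters.

\begin{theorem}\label{thm:primes}
Let $2<\sigma<84/41$. There exists $\eta>0$ such that, for $1\le Y\le Q^\sigma$,
\[
\sum_{q\in\mc S(Q,\eta)}\ \max_{x\le Y}\ \Big|\sums_{\chi\bmod q}\psi(x,\chi)\Big|\ll_\sigma Q^{2-\eta/3}\,Y^{1/2}.
\]
\end{theorem}

GRH gives only $Q^2Y^{1/2}(\log Q)^2$ here. Thus Theorem~\ref{thm:primes} supplies, for smooth moduli, a saving of the kind postulated in \cite{FM}. For these moduli both main terms in \eqref{old} improve.

\begin{corollary}\label{cor}
Assume GRH. As $q\to\infty$ through the moduli of Theorem~\ref{thm:density},
\[
\E\,\operatorname*{ord}_{s=1/2}L(s,\chi)\le\frac1\sigma+o(1),\qquad
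\min_\chi\frac{|\gamma_\chi|\log q}{2\pi}\le\frac1{2\sigma}+o(1).
\]
\end{corollary}

The proof of Theorem~\ref{thm:density} depends on factoring $q$, and we cannot extend the support when $q$ is prime. A different argument shows that the barrier $1/4$ for the lowest zero can nevertheless be crossed for every conductor, with no exceptional set.

\begin{theorem}\label{thm:lowest}
Assume GRH. There is an absolute constant $c>0$ such that, for every sufficiently large $q\not\equiv2\pmod4$, at least $c\,\varphi^*(q)$ primitive characters $\chi$ modulo $q$ satisfy
\[
\frac{|\gamma_\chi|\log q}{2\pi}<0.2496.
\]
\end{theorem}

The numerical gain is small and has not been optimized. Conjecturally, any positive number may replace $0.2496$. A proof of GRH for Dirichlet $L$-functions has recently been announced (see \cite{Banks}). We do not rely on it, and we state the hypothesis wherever it is used.

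\section{Preliminaries and lemmas}

We write $\cL=\log q$ and $\ul n=(\log n)/\cL$, and $e_p(x)=e(x/p)$. A bar over an integer denotes its inverse to the relevant modulus. A factor $q^{o(1)}$ in an upper bound means $O_\epsilon(q^\epsilon)$ for every $\epsilon>0$. We use the divisor bound and $q/\varphi^*(q)\ll q^{o(1)}$ without comment.

\subsection{The explicit formula}
For primitive $\chi$ modulo $q$ and a test function $f$, not necessarily even, Weil's explicit formula (see \cite[\S5.5]{IK}) and Stirling's formula give
\begin{multline}\label{explicit}
\sum_\rho f(x_\rho)=\wh f(0)-\frac1\cL\sum_{n}\frac{\Lambda(n)}{\sqrt n}\Big(\chi(n)\wh f(\ul n)+\ov\chi(n)\wh f(-\ul n)\Big)\\
+O\Big(\frac1\cL\int|f(x)|\log(2+|x|)\md x\Big).
\end{multline}
The implied constant is absolute, so $f$ may depend on $\chi$.

\subsection{Overview of the two arguments}
Theorem~\ref{thm:primes} is proved by the dispersion method with a factored modulus. This is Zhang's device \cite{Zhang}, and we use two of its refinements from \cite{Pol}: a further factorization before the second application of Cauchy's inequality, and Heath-Brown's $q$-analogue of van der Corput's method \cite{HB}. The use of dispersion for primes larger than $Q^2$, with characters of large conductor in place of GRH, comes from \cite{DPR}. We keep the sum over primitive characters intact throughout. The zero frequency then vanishes for distinct moduli, so there are no main terms to compare and no Siegel--Walfisz condition is needed.

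For Theorem~\ref{thm:lowest}, recall that Hughes and Rudnick detect a small zero by showing that $\sum_\rho(\beta^2-x_\rho^2)g(x_\rho)^2$ has positive mean. We replace $g$ by $g+B_\chi$, where $B_\chi$ is the root number times a short Dirichlet polynomial. In the cross term, the sum over $\ov\chi(n)$ in \eqref{explicit} becomes an exponential sum over primes on a major arc, which has a main term. If the zeros lay on $\frac14+\frac12\mathbb Z$, the sum over $\chi(n)$ would have to cancel it. But that sum is a bilinear form in Kloosterman fractions, and Weil's bound shows that it is negligible.

Several ingredients of this second argument have precedents. Polynomials twisted by the root number are used as mollifiers in \cite{MV,KN}. Sums over zeros are evaluated through additive twists in \cite{CGG}. Major arc approximations to $\Lambda$ give lower bounds for Montgomery's form factor in \cite{GGOS}. Our treatment of the bilinear form is of the type used for the Brun--Titchmarsh theorem in \cite{Iw}.

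\subsection{Lemmas}
Put $K_q(n)=\sum^*_{\chi\bmod q}\chi(n)$. This is real, vanishes if $(n,q)>1$, and otherwise
\begin{equation}\label{orth}
K_q(n)=\sum_{w\mid(q,n-1)}\mu(q/w)\varphi(w).\qquad\text{In particular,}\quad|K_q(n)|\le(q,n-1).
\end{equation}

\begin{lemma}\label{lem:offdiag}
For $1\le Z\le q^2$,
\begin{equation}\label{gcdsum}
\sum_{\substack{ab\le Z\\a\ne b}}\frac{(a-b,q)}{\sqrt{ab}}\ll Z^{1/2}q^{o(1)},\qquad
\sum_{\substack{ab\le Z\\a\ne b}}\frac{|\E\,\chi(a)\ov\chi(b)|}{\sqrt{ab}}\ll Z^{1/2}q^{-1+o(1)}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry take $a=b+j$ with $j\ge1$. Then use $\sum_{j\le Z/b}(j,q)j^{-1/2}\ll q^{o(1)}(Z/b)^{1/2}$ and sum over $b$. The second bound follows from the first and \eqref{orth}.
\end{proof}

Together with \eqref{explicit}, this proves \eqref{KS} for all $q$ when $\wh f$ is supported in $(-2,2)$.

We need two standard forms of Weil's bound (see \cite[Chapters 11 and 12]{IK} and \cite[\S4]{Pol}). First, let $F\in\mathbb F_p(T)$ be non-zero, vanish at infinity, and have at most four poles, all simple. Then, summing over the $n$ that are not poles,
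\begin{equation}\label{weil1}
\sum_{n\bmod p}e_p(F(n)+bn)\ll p^{1/2}\qquad(b\in\mathbb F_p).
\end{equation}
Second, for any integers $c$ and $w\ge1$,
\begin{equation}\label{weil2}
\sum_{n\le Z,\ (n,w)=1}e\Big(\frac{c\ov n}w\Big)\ll\Big(\frac Zw+w^{1/2+o(1)}\Big)(c,w).
\end{equation}

Call $\phi_p:\mathbb F_p\to\mathbb C$ a \emph{Kloosterman factor} if $|\phi_p|\le1$ and there is a rational function $F(T)=a/(T-c)+a'/(T-c')$ over $\mathbb F_p$ such that $\phi_p(n)=e_p(F(n))$ for $n\ne c,c'$. Call it \emph{degenerate} if $F=0$. An integer is \emph{$y$-smooth} if it has no prime factor exceeding $y$. A $y$-smooth integer $n$ has a divisor in $(Z/y,Z]$ whenever $1\le Z\le n$. The next lemma is a form of \cite[Corollary 4.16]{Pol}, and we include its proof.

\begin{lemma}\label{lem:vdC}
Let $D$ be odd, squarefree and $y$-smooth. Let $\phi=\prod_{p\mid D}\phi_p$ be a product of Kloosterman factors, and let $D_1$ be the product of the primes at which $\phi_p$ is not degenerate. For $N\ge1$,
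\[
\sum_{n\le N}\phi(n)\ll D^{o(1)}\big(N^{1/2}(yD)^{1/6}+ND_1^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
A degenerate factor equals $1$ plus bounded multiples of the indicators of two residue classes. Expanding all such factors gives $D^{o(1)}$ sums over progressions with moduli prime to $D_1$. An invertible affine substitution preserves non-degenerate Kloosterman factors, so we may assume $D=D_1$.

Put $Z=(yD)^{1/3}$ and factor $D=D'D''$ with $D'\le Z$ and $D''\le Z^2$. If $N\le Z$, the trivial bound suffices. If $N\ge D''$, completion and \eqref{weil1} give $D^{o(1)}(D^{1/2}+ND^{-1/2})$, which suffices because $D\le NZ$.

Suppose that $Z<N<D''$, and let $\phi''=\prod_{p\mid D''}\phi_p$. For odd $p\nmid j$ we have $F(T+j)\ne F(T)$, since a set of one or two poles is not invariant under translation by $j$. Completion and \eqref{weil1} therefore give
\[
\sum_{n\in I}\phi''(n+jD')\ov{\phi''(n)}\ll D^{o(1)}\big((j,D'')D''\big)^{1/2}
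\]
for intervals $I$ of length at most $N$. Average the original sum over the shifts $n\mapsto n+jD'$ with $1\le j\le N/D'$, which fix the factors at $p\mid D'$. Cauchy's inequality in $n$ then gives
\[
\Big|\sum_{n\le N}\phi(n)\Big|^2\ll D^{o(1)}N\big(D'+\sqrt{D''}\big)\ll D^{o(1)}NZ.\qedhere
\]
\end{proof}

\section{Smooth moduli: Proofs of Theorems~\ref{thm:density}--\ref{thm:primes} and Corollary~\ref{cor}}

\subsection{A bilinear estimate}

\begin{proposition}\label{prop:II}
Fix $0<\kappa_0<2/41$, and let $\eta>0$ be sufficiently small in terms of $\kappa_0$. Put $y=Q^\eta$. Suppose that
\[
MN=X=Q^{2+\kappa},\qquad0\le\kappa\le\kappa_0,\qquad X^{1/3}y^{-1}\le N\le X^{1/2}.
\]
Then, for any complex numbers $\alpha_m$ and $\beta_n$ with $|\beta_n|\le1$,
\[
\sum_{q\in\mc S(Q,\eta)}\Big|\sum_{m\le M}\sum_{n\le N}\alpha_m\beta_nK_q(mn)\Big|\ll Q^{2+o(1)}y^{-1/2}\|\alpha\|_2N^{1/2}.
\]
\end{proposition}

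\begin{proof}
\emph{Step 1: factoring the modulus.} Set
\[
H_0=y^5\max(1,N/Q)^2,\qquad R_0=\frac{Q^2}{MH_0}=\frac{N}{Q^\kappa H_0}.
\]
Then $2y\le R_0\le Q$. For each $q$ choose one factorization $q=rs$ with $R_0/y<r\le R_0$. After a dyadic subdivision we may suppose that $R<r\le2R$, where $R_0/(2y)\le R\le R_0$. Define
\[
S=\frac QR,\qquad H=\frac{Q^2}{RM},\qquad L=\frac NR=Q^\kappa H,\qquad V=\frac{y^4L^2}H.
\]
Thus $S/2<s<2S$ and $H_0\le H\le2yH_0$. Since $S=LQ/N$, we also have $1\le V\le S^2/y$.

Replace the absolute values by coefficients $c_{r,s}$, which have modulus $1$ on the chosen factorizations and vanish elsewhere. Fix a Schwartz function $W\ge0$ with $W\ge1$ on $[0,1]$ and $\wh W$ supported in $[-\frac18,\frac18]$. By Cauchy's inequality in $(r,m)$, the square of our sum is $\ll R\|\alpha\|_2^2\,\Sigma$, where
\[
\Sigma=\sum_r\sum_{m\in\mathbb Z}W\Big(\frac mM\Big)\Big|\sum_sc_{r,s}\sum_{n\le N}\beta_nK_{rs}(mn)\Big|^2.
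\]
It suffices to prove that
\begin{equation}\label{goal}
\Sigma\ll\frac{NQ^{4+o(1)}}{Ry}.
\end{equation}

\emph{Step 2: Poisson summation.} Expand the square, with variables $s_1,s_2,n_1,n_2$. Write $d=(s_1,s_2)$, $s_i=dt_i$, $n_1=n$ and $n_2=n+\ell$. The integer $k=rdt_1t_2$ is squarefree and at most $8RS^2/d$. We have $K_q=\prod_{p\mid q}K_p$ with $K_p(m)=(p-1)\one_{p\mid m-1}-\one_{p\nmid m}$. Since $RS^2/M=H$, Poisson summation and the Chinese remainder theorem give
\[
\sum_mW\Big(\frac mM\Big)K_{rs_1}(mn_1)K_{rs_2}(mn_2)=M\sum_{|h|\le H/d}\wh W\Big(\frac{hM}k\Big)\prod_{p\mid k}G_p.
\]
Here, with $a_p\equiv h\,\ov{(k/p)}\pmod p$ and $c_p(h)=p\one_{p\mid h}-1$,
\begin{align*}
pG_p&=\one_{p\nmid n_i}\big((p-1)e_p(a_p\ov{n_i})-c_p(h)\big)&&(p\mid t_i),\\
pG_p&=\one_{p\nmid n_1n_2}\Big((p-1)^2\one_{p\mid\ell}\,e_p(a_p\ov{n_1})-(p-1)\sum_{i=1}^2e_p(a_p\ov{n_i})+c_p(h)\Big)&&(p\mid rd).
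\end{align*}

If $h=0$, then $G_p=0$ for each $p\mid t_1t_2$, so only $s_1=s_2$ survives. By orthogonality and the large sieve \cite[Theorem 7.13]{IK}, the terms with $h=0$ contribute
\[
\ll M\sum_{q\le2Q}\ \sums_{\chi\bmod q}\Big|\sum_{n\le N}\beta_n\chi(n)\Big|^2\ll M(Q^2+N)N\ll\frac{NQ^4}{RH},
\]
which is acceptable in \eqref{goal}.

Now let $h\ne0$, so that $d\le H$. Write $\prod_pG_p=(rd,\ell)\,g(n)$. Then $g(n)$ is a product over $p\mid k$ of factors
\begin{equation}\label{local}
\lambda_1e_p(a_p\ov n)+\lambda_2e_p(a_p\ov{(n+\ell)})+\lambda_0,\qquad|\lambda_1|,|\lambda_2|\le1,\quad|\lambda_0|\le\frac{(h,p)}p,
\end{equation}
each set equal to zero on one or both of the classes $n\equiv0,-\ell$. The $\lambda_j$ do not depend on $n$. The terms with $h\ne0$ contribute to $\Sigma$ at most
\begin{equation}\label{Sigma1}
M\sum_r\sum_{d\le H}\sum_{|\ell|\le N}(rd,\ell)\,T,\qquad
T=\sum_{n\le N}\Big|\sum_{t_1,t_2}\ \sum_{0<|h|\le H/d}\xi\,g(n)\Big|,
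\end{equation}
where $\xi=\one_{(t_1,t_2)=1}c_{r,dt_1}\ov{c_{r,dt_2}}\,\wh W(hM/k)$ is bounded and independent of $n$.

\emph{Step 3: a second application of Cauchy's inequality.} Fix $r,d,\ell$, and put $V_d=\max(1,V/d^2)$ and $P=V_dH/d$. We have $t_1t_2\ge V_d$, because $t_1t_2>S^2/(4d^2)$. So for each pair $(t_1,t_2)$ we may choose factorizations $t_i=u_iv_i$ such that $v=v_1v_2$ lies in $(V_d/y,V_d]$. There are $\ll Q^{o(1)}yS^2/(d^2V_d)$ pairs $(u_1,u_2)$, whence
\begin{equation}\label{T}
T\ll Q^{o(1)}\frac{yS^2N^{1/2}}{d^2V_d}\max_{u_1,u_2}\Big(\sum_{v_1,v_2,h}\ \sum_{v_1',v_2',h'}\Big|\sum_{n\le N}g(n)\ov{g'(n)}\Big|\Big)^{1/2}.
\end{equation}
Only triples with $\xi\neq0$ are included, and primes mark the objects attached to the second triple.

Put $\Delta=hv'-h'v$. There are $\ll Q^{o(1)}P^2$ pairs of triples, and $\ll Q^{o(1)}P$ of them have $\Delta=0$. For the latter we use the trivial bound $NQ^{o(1)}$.

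Suppose that $\Delta\ne0$, so that $|\Delta|\le2HV=2y^4L^2$. By \eqref{local}, $g\ov{g'}$ is a linear combination of $Q^{o(1)}$ products of Kloosterman factors modulo $D=[k,k']\le8QSV$, with coefficients of modulus at most $1$. Let $p\mid r$ and $p\nmid\Delta$. Then $a_p\ne a_p'$, because $k/v=k'/v'$. Hence the product of an exponential term from $g$ and one from $\ov{g'}$ is not degenerate at $p$. A degenerate product must use the term $\lambda_0$ from $g$ with $a_p\ne0$, or the term $\lambda_0'$ from $g'$ with $a_p'\ne0$, and then its local coefficient is at most $1/p$.

Consequently, for each product in the expansion, the coefficient times $D_1^{-1/2}$ is at most $((r,\Delta)/r)^{1/2}$ in modulus. Lemma~\ref{lem:vdC} gives
\[
\sum_{n\le N}g(n)\ov{g'(n)}\ll Q^{o(1)}N\Theta,\qquad\Theta=\frac{(yQSV)^{1/6}}{N^{1/2}}+\frac{y^2L}{R^{1/2}}.
\]

\emph{Step 4: the exponents.} We claim that $\Theta\ll y^{-4}L^{-2}$. Write $N=Q^\nu$ and $\omega=\max(0,\nu-1)$, so that $\omega\le\kappa/2$. Up to factors $Q^{O(\eta)}$,
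\[
L=Q^{\kappa+2\omega},\qquad QSV=Q^{2-\nu+3\kappa+4\omega},\qquad R=N/L.
\]
Therefore
\[
L^2\Theta\ll Q^{O(\eta)}\big(Q^{(2+15\kappa+28\omega-4\nu)/6}+Q^{(7\kappa+14\omega-\nu)/2}\big).
\]
If $\nu\le1$, then $\omega=0$ and $\nu\ge(2+\kappa)/3-\eta$. The two numerators in the exponents are then at most $(41\kappa-2)/3+4\eta$ and $7\kappa-2/3+\eta$. If $\nu>1$, they are at most $27\kappa-2$ and $14\kappa-1$. Since $\kappa\le\kappa_0<2/41$, the claim follows for small $\eta$.

Finally, $P\ge y^4L^2/d^3$, so \eqref{T} gives
\[
T\ll Q^{o(1)}\frac{yS^2NH}{d^3}\big(P^{-1/2}+\Theta^{1/2}\big)\ll Q^{o(1)}\frac{S^2RH}{y\,d^{3/2}}.
\]
As $rd\le2RH\le2N$, we have $\sum_{|\ell|\le N}(rd,\ell)\ll NQ^{o(1)}$. Hence \eqref{Sigma1} is $\ll Q^{o(1)}MNR^2S^2H/y$. Since $RS=Q$ and $MH=Q^2/R$, this is \eqref{goal}.
\end{proof}

\subsection{Sums over primes: Proof of Theorem~\ref{thm:primes}}
Choose $\kappa_0$ with $\sigma-2<\kappa_0<2/41$, and take $\eta$ and $y$ from Proposition~\ref{prop:II}. We must estimate $\sum_{n\le x}\Lambda(n)K_q(n)$. By \eqref{orth} this is $\ll YQ^{o(1)}$, which suffices if $Y\le Q^2/y$.

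Suppose that $Y>Q^2/y$. We use Vaughan's identity with $U=Y^{1/3}$:
\[
\Lambda=\Lambda_{\le U}+\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1).
\]
In each of the three convolutions let $d$ be the argument of the first factor. The function $k\mapsto K_q(dk)$ sums to zero over a period, so its partial sums are $\ll q^{1+o(1)}$ by \eqref{orth}. Thus $\Lambda_{\le U}$ and the terms with $d\le U$ contribute $\ll Q^{2+o(1)}U$ in total, which is acceptable.

All other terms have $U<d\le U^2$. Split them dyadically, and interchange the two variables if necessary. We obtain $O(\log Q)$ sums
\[
\sum_{\substack{m\le M_1,\ n\le N\\mn\le x}}\alpha_m\beta_nK_q(mn),\qquad M_1N=2Y,\quad Y^{1/3}\le N\le M_1,
\]
with coefficients $\ll Q^{o(1)}$ independent of $q$ and $x$. We may take $x$ to be half an odd integer. Perron's formula on $\Re s=1/\log Q$, truncated at height $Q^{10}$, removes the condition $mn\le x$ and the maximum over $x$ at the cost of a factor $O(\log Q)$. Now apply Proposition~\ref{prop:II} with $X=\max(2Y,Q^2)$ and $M=X/N\ge M_1$. Since $\|\alpha\|_2N^{1/2}\ll Y^{1/2}Q^{o(1)}$, the result is $\ll Q^{2-\eta/2+o(1)}Y^{1/2}$. \qed

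\subsection{The one-level density: Proofs of Theorem~\ref{thm:density} and Corollary~\ref{cor}}
Apply Theorem~\ref{thm:primes} with some $\sigma'\in(\sigma,84/41)$, and put
\[
E(q)=\sum_{1\le Y=2^j\le Q^{\sigma'}}Y^{-1/2}\max_{x\le Y}\Big|\sum_{n\le x}\Lambda(n)K_q(n)\Big|.
\]
Let $\mc E(Q)$ be the set of $q\in\mc S(Q,\eta)$ with $E(q)>Q^{1-\eta/6}$. It has $O(Q^{1-\eta/7})$ elements. Averaging \eqref{explicit} over $\chi$ and summing by parts, we get
\[
D(q;f)-\wh f(0)\ll_f\frac1\cL\Big(1+\frac{E(q)}{\varphi^*(q)}\Big).
\]
This proves Theorem~\ref{thm:density}.

For the corollary, let $\wh g\in C_c^\infty(-\sigma/2,\sigma/2)$ be real and even. Under GRH every $x_\rho$ is real. Taking $f=g^2$ bounds the mean order of vanishing by $g(0)^{-2}\int g^2+o(1)$, and $g(0)^{-2}\int g^2$ tends to $1/\sigma$ as $\wh g$ approaches the indicator of the interval. Next let $\beta>1/(2\sigma)$ and $f=(\beta^2-x^2)g^2$. If $\wh g$ is close to $\cos(\pi u/\sigma)$ in $H^1(-\sigma/2,\sigma/2)$, then $\int f>0$. Hence some zero has $|x_\rho|<\beta$ once $q$ is large. \qed

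\section{Arbitrary conductors: Proof of Theorem~\ref{thm:lowest}}

In this section we assume GRH, and $q\to\infty$ through all integers $q\not\equiv2\pmod4$.

\subsection{Lemmas}
Let $\tau(\chi)$ be the Gauss sum and $\varepsilon_\chi=i^{-\mathfrak a}\tau(\chi)/\sqrt q$ the root number, where $\mathfrak a\in\{0,1\}$ and $\chi(-1)=(-1)^{\mathfrak a}$. Put $\cas(\theta)=\cos2\pi\theta+\sin2\pi\theta$. The symbol $\sum^\flat$ denotes a sum over the factorizations $q=vw$ with $v$ squarefree and $(v,w)=1$. The first formula below is essentially from \cite{IS}.

\begin{lemma}\label{lem:root}
For $(a,q)=1$,
\[
\E\,\varepsilon_\chi\ov\chi(a)=\frac1{\varphi^*(q)\sqrt q}\sumf_{vw=q}\varphi(w)\cas\Big(\frac{a\ov v}w\Big).
\qquad\text{Moreover,}\quad
\frac1{\varphi^*(q)}\sumf_{vw=q}\frac{\mu(v)\varphi(w)}{\varphi(v)}=\frac q{\varphi(q)}.
\]
\end{lemma}

\begin{proof}
Let $q=vw$. The sum of $e(b/q)$ over reduced residues $b$ modulo $q$ with $b\equiv a\pmod w$ is $\mu(v)e(a\ov v/w)$ if $(v,w)=1$, and zero otherwise. So \eqref{orth} gives $\sum^*_\chi\tau(\chi)\ov\chi(a)=\sum^\flat\varphi(w)e(a\ov v/w)$. Now insert $i^{-\mathfrak a}=\frac{1-i}2+\frac{1+i}2\chi(-1)$.

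Both sides of the second identity are multiplicative in $q$. It holds for prime powers because $\varphi^*(p)=p-2$ and $\varphi^*(p^j)=\varphi(p^j)(1-1/p)$ for $j\ge2$.
\end{proof}

\begin{lemma}\label{lem:major}
Let $1\le c,Z\le q^2$, $(a,c)=1$ and $|\theta|\le1$. Let $F$ be smooth with $F,F'\ll1$, and suppose that $F(\ul z)=0$ for $z>Z$. Then
\[
\sum_n\frac{\Lambda(n)}{\sqrt n}F(\ul n)\,e\Big(\frac{an}c+\theta n\Big)=\frac{\mu(c)}{\varphi(c)}\int_0^\infty F(\ul z)\frac{e(\theta z)}{\sqrt z}\md z+O\big(q^{o(1)}(c+c|\theta|Z)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The terms with $(n,c)>1$ and the range $z<1$ fall into the error term. For $(n,c)=1$ we have $e(an/c)=\varphi(c)^{-1}\sum_{\chi'\bmod c}\tau(\ov{\chi'})\chi'(an)$. Here $|\tau(\ov{\chi'})|\le\sqrt c$, and the Gauss sum of the principal character is $\mu(c)$.

A smooth dyadic partition splits $z^{-1/2}F(\ul z)e(\theta z)$ into pieces $Y^{-1/2}V(z/Y)$, where $Y\ll Z$ and $V$ is supported in $[\frac12,2]$. We have $V\ll1$ and $V'\ll T:=1+|\theta|Z$. Apply Mellin inversion and move to $\Re s=\frac12+\frac1\cL$, where GRH gives $(L'/L)(s,\chi')\ll\cL\log(q(2+|s|))$. The pole for the principal character gives the main term. On the new line, Plancherel's theorem gives $\int|\wt V(s)|^2(1+|s|^2/T^2)\,|\mathrm ds|\ll1$ for the Mellin transform $\wt V$. By Cauchy's inequality, each piece and each character contributes a shifted integral of size $\ll q^{o(1)}T^{1/2}$.
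\end{proof}

Put $\cL_*=\cL\,\varphi(q)/q$, and define
\[
b(m,h)=\frac{\mu(m)}{\varphi(m)}\sqrt{\frac mh}
\]
if $m,h,q$ are pairwise coprime, and $b(m,h)=0$ otherwise. Note that $b(m,h)\ll q^{o(1)}(mh)^{-1/2}$ for $m\le q$.

\begin{lemma}\label{lem:measure}
If $F$ is continuous with compact support in $(0,1)^2$, then
\[
\frac1{\cL_*^2}\sum_{m,h}b(m,h)^2F(\ul m,\ul h)\longrightarrow\iint F(s,t)\md s\md t.
\]
\end{lemma}

\begin{proof}
It is enough to treat indicators of rectangles. For these we sum first over $h$ and then over $m$, using the standard estimates
\[
\sum_{\substack{Z_1<h\le Z_2\\(h,mq)=1}}\frac1h=\frac{\varphi(mq)}{mq}\log\frac{Z_2}{Z_1}+O\Big(\frac{q^{o(1)}}{Z_1}\Big),\quad
\sum_{\substack{Z_1<m\le Z_2\\(m,q)=1}}\frac{\mu^2(m)}{\varphi(m)}=\frac{\varphi(q)}q\log\frac{Z_2}{Z_1}+O\Big(\frac{q^{o(1)}}{Z_1^{1/4}}\Big).\qedhere
\]
\end{proof}

\subsection{The correction term and its moments}
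Define
\[
\Omega=\{(s,t):0<t<s,\ s+t<\tfrac12\},\qquad\Omega^+=\{(s,t,\xi):(s,t)\in\Omega,\ 0<\xi<1-s-2t\}.
\]
Fix a real function $P\in C_c^\infty(\Omega^+)$, and put
\[
k(s,t;x)=\int P(s,t,\xi)e(-\xi x)\md\xi,\qquad
B_\chi(x)=\frac{\varepsilon_\chi}{\cL_*}\sum_{m,h}b(m,h)\,k(\ul m,\ul h;x)\,\chi(m)\ov\chi(h).
\]
Implied constants may depend on $P$. There is a $\delta>0$ such that on the support of $P$,
\begin{equation}\label{support}
s,t\ge\delta,\qquad s+t\le\tfrac12-\delta,\qquad\delta\le\xi\le1-s-2t-\delta.
\end{equation}
In particular $mh\le q^{1/2-\delta}$ in $B_\chi$.

\begin{lemma}\label{lem:fourth}
For every $A>0$ we have $\E|B_\chi(x)|^4\ll_A(1+|x|)^{-A}$.
\end{lemma}

\begin{proof}
Expand the fourth power. By Lemma~\ref{lem:offdiag} with $Z=q^{2-4\delta}$ and the rapid decay of $k$, we need only consider the terms with
\begin{equation}\label{diag4}
m_1m_2h_3h_4=h_1h_2m_3m_4.
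\end{equation}
By Fourier inversion, $k(s,t;x)=\iint\wt k(\tau,\tau';x)e^{-(1+i\tau)s-(1+i\tau')t}\md\tau\md\tau'$, where $\wt k$ decays rapidly in all three variables. The sum over \eqref{diag4} becomes $\cL_*^{-4}$ times an integral, over $\boldsymbol\tau\in\mathbb R^8$, of four such factors against an Euler product
\[
\prod_{p\nmid q}\Big(1+\sum_j\epsilon_jp^{-1-z_j}+O(p^{-2})\Big),\qquad\Re z_j=\frac2\cL,\quad z_j\ll\frac{1+|\boldsymbol\tau|}\cL.
\]
Here $j$ runs over the ways of placing $p$ in one variable on each side of \eqref{diag4}. Four ways use two $m$'s and four use two $h$'s, and these have $\epsilon_j=1$. Since $(m_i,h_i)=1$, only four ways use one of each, and these have $\epsilon_j=-1$. Thus $\sum_j\epsilon_j=4$.

Mertens' estimates give $\sum_p|p^{-1-z_j}-p^{-1}\one_{p\le q}|\ll\log(2+|\boldsymbol\tau|)$. The Euler product is therefore
\[
\ll(2+|\boldsymbol\tau|)^{O(1)}\exp\Big(4\sum_{p\le q,\ p\nmid q}\frac1p\Big)\ll(2+|\boldsymbol\tau|)^{O(1)}\cL_*^4,
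\]
and the lemma follows.
\end{proof}

By this lemma, the error term in \eqref{explicit} has mean $O(1/\cL)$ when $f=|B_\chi|^2$, and also when $f$ is $B_\chi$ times a fixed test function.

\begin{proposition}\label{prop:square}
We have $\displaystyle\limsup_{q\to\infty}\E\sum_\rho|B_\chi(x_\rho)|^2\le\frac32\int_{\Omega^+}P^2$.
\end{proposition}

\begin{proof}
The Fourier transform of $|B_\chi|^2$ is supported in $[-1,1]$. By \eqref{explicit}, the mean in question is
\[
\int\Big(\E|B_\chi(x)|^2-\frac2\cL\Re\sum_{n\le q}\frac{\Lambda(n)}{\sqrt n}e(-\ul nx)\,\E\,\chi(n)|B_\chi(x)|^2\Big)\md x+o(1).
\]
Expand with variables $(m,h)$ for $B_\chi$ and $(m',h')$ for $\ov{B_\chi}$. By Lemma~\ref{lem:offdiag} with $Z=q^{2-2\delta}$, only the terms with $nmh'=m'h$ matter, where $n=1$ in the first part. That part tends to $\int_{\Omega^+}P^2$, by Lemma~\ref{lem:measure} and Plancherel's theorem.

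For $n=p^j$ there are two possibilities:
\[
\text{(i)}\quad m'=m,\ h=p^jh';\qquad\qquad\text{(ii)}\quad m'=pm,\ h=p^{j-1}h'.
\]
In both, $b(m,h)b(m',h')\ll p^{-j/2}b(m,h')^2$. Hence the terms with $j\ge2$ contribute $O(1/\cL)$, and those with $j=1$ and $p\mid mh'q$ contribute $O((\log\cL)/\cL)$. For the remaining terms, $b(m,h)b(m',h')$ equals $p^{-1/2}b(m,h')^2$ in case (i) and $-p^{1/2}(p-1)^{-1}b(m,h')^2$ in case (ii).

Put $k_x(s,t)=k(s,t;x)e((s-t)x)$. By Mertens' theorem and Lemma~\ref{lem:measure}, the second part tends to
\begin{multline*}
2\Re\iiint\int_0^\infty\Big(k_x(s,t)\ov{k_x(s+u,t)}-k_x(s,t+u)\ov{k_x(s,t)}\Big)\md u\md s\md t\md x\\
=\iint\Big|\int k_x\md s\Big|^2\md t\md x-\iint\Big|\int k_x\md t\Big|^2\md s\md x.
\end{multline*}
Drop the last term. Since $0<s<\frac12$ on the support, Cauchy's inequality bounds the other by $\frac12\int_{\Omega^+}P^2$.
\end{proof}

\subsection{The cross term}

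\begin{proposition}\label{prop:cross}
Let $\Psi$ be a fixed test function with $\wh\Psi$ supported in $[-1,1]$. Then
\[
\E\sum_\rho\Psi(x_\rho)B_\chi(x_\rho)\longrightarrow-\int_{\Omega^+}P(s,t,\xi)\,\wh\Psi(\xi-1-s+t)\md s\md t\md\xi.
\]
\end{proposition}

\begin{proof}
The Fourier transform of $\Psi(x)k(\ul m,\ul h;x)$ is
\[
F_{m,h}(u)=\int P(\ul m,\ul h,\xi)\wh\Psi(u+\xi)\md\xi.
\]
By \eqref{support}, $F_{m,h}(\ul n)=0$ for $n>q^{1-\delta}$, and $F_{m,h}(-\ul n)=0$ for $n>q^{2-\delta}/(mh^2)$. Apply \eqref{explicit} to $f=\Psi B_\chi$ and average with Lemma~\ref{lem:root}. In that lemma there are $q^{o(1)}$ factorizations $q=vw$, each with weight $\ll q^{-1/2+o(1)}/v$. So $\wh f(0)$ has mean $\ll q^{-1/2+o(1)}\sum_{mh\le q^{1/2}}(mh)^{-1/2}=o(1)$.

\emph{The terms with $\chi(n)$.} Restrict to $n\le q^{1-\delta}$, and write $F_{m,h}(\ul n)$ as an integral over $x$. By Cauchy's inequality in $n$, these terms contribute
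\[
\ll q^{-1/2+o(1)}\sup_{x,v,\pm}\frac{\mc M^{1/2}}v,\qquad
\mc M=\sum_{\substack{n\le q^{1-\delta}\\(n,w)=1}}\Big|\sum_{m,h}b(m,h)k(\ul m,\ul h;x)\,e\Big(\pm\frac{h\,\ov{mnv}}w\Big)\Big|^2.
\]
Expand the square. Since $(m,h)=(m',h')=1$, we have $hm'=h'm$ only for equal pairs, and these give $\ll q^{1-\delta+o(1)}$. For the other pairs, \eqref{weil2} bounds the sum over $n$ by $q^{o(1)}(v+q^{1/2})(hm'-h'm,q)$. By \eqref{gcdsum} with $Z=q^{1-2\delta}$, they give $\ll(v+q^{1/2})q^{1/2-\delta+o(1)}$. Thus $\mc M\ll vq^{1-\delta+o(1)}$, and the terms with $\chi(n)$ contribute $\ll q^{-\delta/2+o(1)}$.

\emph{The terms with $\ov\chi(n)$.} These contribute
\begin{equation}\label{dual}
-\frac1{\cL\cL_*}\sum_{m,h}b(m,h)\sumf_{vw=q}\frac{\varphi(w)}{\varphi^*(q)\sqrt q}\sum_{(n,q)=1}\frac{\Lambda(n)}{\sqrt n}F_{m,h}(-\ul n)\cas\Big(\frac{nh\,\ov{mv}}w\Big).
\end{equation}
Dropping the condition $(n,q)=1$ changes the inner sum by $O(q^{o(1)})$. By reciprocity,
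\[
\frac{h\,\ov{mv}}w\equiv-\frac{h\ov w}{mv}+\frac h{mq}\pmod1,
\]
and $(hw,mv)=1$. Apply Lemma~\ref{lem:major} to the two exponentials in $\cas$, with $c=mv$, $\theta=\pm h/(mq)$ and $Z=q^{2-\delta}/(mh^2)$. The error terms contribute to \eqref{dual}
\[
\ll q^{-1/2+o(1)}\sum_{mh\le q^{1/2-\delta}}\frac1{\sqrt{mh}}\Big(m+\frac{q^{1-\delta}}{mh}\Big)^{1/2}\ll q^{-\delta/2+o(1)}.
\]
After the substitution $z\mapsto zmq/h$, the main term of the inner sum is
\[
\frac{\mu(v)}{\varphi(v)}\sqrt q\;b(m,h)\int_0^\infty F_{m,h}(-1-\ul m+\ul h-\ul z)\frac{\cas(z)}{\sqrt z}\md z.
\]
The Fresnel integrals give $\int_0^\infty\cas(z)z^{-1/2}\md z=1$, and hence
\[
\int_0^Y\frac{\cas(z)}{\sqrt z}\md z-\one_{Y>1}\ll\min(Y^{1/2},Y^{-1/2}).
\]
Integrating by parts, we find that the integral in the main term is $F_{m,h}(-1-\ul m+\ul h)+O(1/\cL)$. By the second identity of Lemma~\ref{lem:root} and by Lemma~\ref{lem:measure}, the expression \eqref{dual} equals
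\[
-\frac1{\cL_*^2}\sum_{m,h}b(m,h)^2F_{m,h}(-1-\ul m+\ul h)+o(1).
\]
One more application of Lemma~\ref{lem:measure} completes the proof.
\end{proof}

\subsection{Choice of the test functions}
Let $\beta=0.2496$, so that $\Delta:=\frac1{16}-\beta^2$ satisfies $0<\Delta<0.0002$. Let $G=\wh g\in C_c^\infty(-1,1)$ be real and even, and put
\[
\Phi(\chi)=\sum_\rho(\beta^2-x_\rho^2)\,|g(x_\rho)+B_\chi(x_\rho)|^2.
\]
We expand the square and treat the three parts in turn. The part with $g^2$ is covered by \eqref{KS} for support in $(-2,2)$. For the cross term we use Proposition~\ref{prop:cross} with $\Psi=(\beta^2-x^2)g$, for which $\wh\Psi=\beta^2G+G''/(4\pi^2)$. In the last part we drop $\beta^2|B_\chi|^2$ and apply Proposition~\ref{prop:square} to $2\pi ixB_\chi(x)$, which is the correction term attached to $P_\xi=\partial P/\partial\xi$.

Write $d=s-t$ and $G_d(\xi)=G(\xi-1-d)$. After an integration by parts in $\xi$ we obtain $\liminf\E\,\Phi\ge\mc J(G,P)$, where
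\[
\mc J(G,P)=\int\Big(\beta^2G^2-\frac{G'^2}{4\pi^2}\Big)-2\int_{\Omega^+}\Big(\beta^2PG_d-\frac{P_\xi G_d'}{4\pi^2}\Big)-\frac3{8\pi^2}\int_{\Omega^+}P_\xi^2.
\]

Put $\Xi=1-s-2t$, and note that $0<d<\Xi<1$ on $\Omega$. We evaluate $\mc J$ at
\[
G(u)=\one_{|u|\le1}\cos\frac{\pi u}2,\qquad P=-\frac\pi3\,T,\qquad T(s,t,\xi)=\min(\xi,d)-\frac{\xi d}\Xi\quad\text{on }\Omega^+.
\]
These functions are not smooth. However, $\mc J$ is continuous in the norms $\|G\|_2+\|G'\|_2$ and $\|P\|_2+\|P_\xi\|_2$, and both functions are limits of admissible ones in these norms. For $T$, which vanishes at $\xi=0$ and $\xi=\Xi$, replace it by $\max(T-\epsilon,0)$, restrict $(s,t)$ to a compact subset of $\Omega$, and mollify. So it suffices to show that $\mc J>0$ for this choice.

The first integral in $\mc J$ equals $-\Delta$. For fixed $(s,t)$, the function $T$ is a tent of height $T_0=d(1-d/\Xi)$ with its peak at $\xi=d$, and
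\[
\int T_\xi^2\md\xi=T_0,\qquad\int T\md\xi\le\frac{T_0}2.
\]
Also $G_d(\xi)=0$ for $\xi<d$, and $G_d(\xi)=\sin\frac\pi2(\xi-d)$ for $d<\xi<\Xi$. Integrating by parts on $(d,\Xi)$ gives
\[
\int\Big(\beta^2TG_d-\frac{T_\xi G_d'}{4\pi^2}\Big)\md\xi=\frac{T_0}{8\pi}-\Delta\int TG_d\md\xi\ge T_0\Big(\frac1{8\pi}-\frac\Delta2\Big).
\]
It follows that
\[
\mc J\ge-\Delta+\Big(\frac1{12}-\frac{\pi\Delta}3-\frac1{24}\Big)\iint_\Omega T_0\md s\md t.
\]
In the variables $(d,t)$ we have $0<t<\frac14-\frac d2$ and $\Xi=1-d-3t$. Integrating first in $t$, and writing $z$ for $d$, we get
\[
\iint_\Omega T_0=\int_0^{1/2}\Big(\frac z4-\frac{z^2}2-\frac{z^2}3\log\frac{4(1-z)}{1+2z}\Big)\md z=\frac7{96}-\frac{7\log2}{72}=0.005527\ldots.
\]
Therefore $\mc J>-0.0002+0.041\cdot0.0055>0$. We now fix smooth $G$ and $P$ with $\mc J(G,P)>0$. Then $\E\,\Phi\gg1$ for all large $q$.

\subsection{A positive proportion: Completion of the proof}
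Let $N_\chi$ be the number of zeros with $|x_\rho|<\beta$, and let $M_\chi=\max_{|x|\le\beta}|g(x)+B_\chi(x)|$. Every other zero contributes a non-positive amount to $\Phi(\chi)$, so $\Phi(\chi)\le\beta^2N_\chi M_\chi^2$.

We have $M_\chi\ll1+\int_{-1}^1(|B_\chi|+|B_\chi'|)$, and $B_\chi'$ is a constant multiple of the correction term attached to $\xi P$. Hence $\E M_\chi^4\ll1$ by Lemma~\ref{lem:fourth}.

Next take a test function $f\ge0$ with $f\ge1$ on $[-\beta,\beta]$ and $\wh f$ supported in $[-\frac14,\frac14]$. By \eqref{explicit},
\[
N_\chi\ll1+\frac1\cL\Big|\sum_{p\le q^{1/4}}\frac{\chi(p)\log p}{\sqrt p}\wh f(\ul p)\Big|.
\]
Lemma~\ref{lem:offdiag} then gives $\E N_\chi^4\ll1+\cL^{-4}\big(\sum_{p\le q}(\log p)^2/p\big)^2\ll1$. By H\"older's inequality,
\[
1\ll\E\,\Phi\ll\big(\E\,\one_{N_\chi>0}\big)^{1/4}\big(\E N_\chi^4\big)^{1/4}\big(\E M_\chi^4\big)^{1/2}\ll\big(\E\,\one_{N_\chi>0}\big)^{1/4}.
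\]
Thus $N_\chi>0$ for a positive proportion of the primitive characters, which is Theorem~\ref{thm:lowest}. \qed

\begin{thebibliography}{99}

\bibitem{Banks} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{CCM} E. Carneiro, A. Chirre and M. B. Milinovich, \emph{Hilbert spaces and low-lying zeros of $L$-functions}, Adv. Math. \textbf{410} (2022).

\bibitem{CGG} J. B. Conrey, A. Ghosh and S. M. Gonek, \emph{Simple zeros of the Riemann zeta-function}, Proc. London Math. Soc. \textbf{76} (1998), 497--522.

\bibitem{DPR} S. Drappeau, K. Pratt and M. Radziwi\l\l, \emph{One-level density estimates for Dirichlet $L$-functions with extended support}, Algebra Number Theory \textbf{17} (2023), 805--830.

\bibitem{FM} D. Fiorilli and S. J. Miller, \emph{Surpassing the ratios conjecture in the $1$-level density of Dirichlet $L$-functions}, Algebra Number Theory \textbf{9} (2015), 13--52.

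\bibitem{GGOS} D. A. Goldston, S. M. Gonek, A. E. \"Ozl\"uk and C. Snyder, \emph{On the pair correlation of zeros of the Riemann zeta-function}, Proc. London Math. Soc. \textbf{80} (2000), 31--49.

\bibitem{HB} D. R. Heath-Brown, \emph{Hybrid bounds for Dirichlet $L$-functions}, Invent. Math. \textbf{47} (1978), 149--170.

\bibitem{HR} C. P. Hughes and Z. Rudnick, \emph{Linear statistics of low-lying zeros of $L$-functions}, Q. J. Math. \textbf{54} (2003), 309--333.

\bibitem{Iw} H. Iwaniec, \emph{On the Brun--Titchmarsh theorem}, J. Math. Soc. Japan \textbf{34} (1982), 95--123.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{Dirichlet $L$-functions at the central point}, Number Theory in Progress, Vol. 2, de Gruyter, 1999, 941--952.

\bibitem{KN} R. Khan and H. T. Ngo, \emph{Nonvanishing of Dirichlet $L$-functions}, Algebra Number Theory \textbf{10} (2016), 2081--2091.

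\bibitem{MV} P. Michel and J. VanderKam, \emph{Non-vanishing of high derivatives of Dirichlet $L$-functions at the central point}, J. Number Theory \textbf{81} (2000), 130--148.

\bibitem{Mur} M. R. Murty, \emph{On simple zeros of certain $L$-series}, Number Theory (Banff, 1988), de Gruyter, 1990, 427--439.

\bibitem{Pol} D. H. J. Polymath, \emph{New equidistribution estimates of Zhang type}, Algebra Number Theory \textbf{8} (2014), 2067--2199.

\bibitem{Zhang} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. \textbf{179} (2014), 1121--1174.

\bibitem{Zhao1} T. Zhao, \emph{The positivity technique and low-lying zeros of Dirichlet $L$-functions}, arXiv:2503.15832.

\bibitem{Zhao2} T. Zhao, \emph{Conditional estimates on the argument of Dirichlet $L$-functions with applications to low-lying zeros}, Bull. London Math. Soc. \textbf{58} (2026); arXiv:2508.13301.

\end{thebibliography}

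\end{document}
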